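# STABLE MANIFOLDS FOR STOCHASTIC DIFFERENTIAL EQUATIONS UNDER LOCAL HYPOTHESES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct stable and unstable manifolds at a hyperbolic, possibly anticipating, stationary solution $Y$ of a stochastic differential equation whose coefficients are only locally of class $C^{k,\delta}$. The hypotheses are two integrability conditions on the derivatives of the coefficients along $Y$. They hold automatically when these derivatives are bounded, so that $Y$ then needs no moment at all. Stratonovich equations driven by Brownian motion require neither an extra derivative nor any condition on the Itô correction. This proves a conjecture of Mohammed and Scheutzow in a stronger form. The $k$-th derivatives of the manifolds have modulus of continuity $s^\delta\sqrt{\log(1/s)}$, and this modulus is optimal.

## 1. Introduction.

This article concerns two stochastic differential equations (sde's) on $\mathbf R^d$:

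$$d\phi(t)=F(dt,\phi(t)),\tag{I}$$

$$d\phi(t)=g_0(\phi(t))\,dt+\sum_{i=1}^m g_i(\phi(t))\circ dW_i(t).\tag{S}$$

In the Itô equation (I), $F$ is a spatial semimartingale with stationary ergodic increments ([Ku]). In the Stratonovich equation (S), $W$ is Brownian motion.

Fix $k\ge1$ and $\delta\in(0,1]$. A vector field is of class $C_b^{k,\delta}$ if its derivatives of orders $1,\dots,k$ are bounded and the last is globally $\delta$-Hölder. The field itself may be unbounded. For coefficients of this type, Mohammed and Scheutzow ([M-S.2], Theorem 3.1) constructed local stable and unstable manifolds at a hyperbolic stationary solution $Y$ with $E\log^+|Y|<\infty$. Their manifolds are $C^{k,\epsilon}$ for $\epsilon<\delta$. For (S), their theorem applies when $g_0\in C_b^{k,\delta}$ and $g_1,\dots,g_m$ are *bounded* and of class $C_b^{k+1,\delta}$. They conjectured that boundedness is superfluous ([M-S.2], Remark (i) after Corollary 3.1.1).

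Our main result, Theorem 3.1, imposes no global condition on the coefficients. For (S), and for the Itô equation with the same vector fields, we ask that the $g_i$ be locally $C^{k,\delta}$ and that

$$E\Big[|Dg_0(Y)|+\sum_{i=1}^m|Dg_i(Y)|^2\Big]<\infty,\qquad E\log^+\int_0^1\ell_1(Y_t)\,dt<\infty .\tag{1.1}$$

Here $Y_t$ is the stationary trajectory, and $\ell_1(x)$, defined in Section 2, measures the derivatives of the $g_i$ on a ball of fixed radius about $x$. The theorem improves on [M-S.2] in four respects.

1. It covers coefficients of arbitrary growth, including equations with no global flow. Neither condition in its general form of (1.1) can be dropped.
2. For $C_b^{k,\delta}$ vector fields it applies to *every* hyperbolic stationary solution, with no moment assumption.
3. It proves the conjecture, with $C_b^{k,\delta}$ in place of $C_b^{k+1,\delta}$.
4. It gives the optimal modulus of continuity for the manifolds. In particular, they need not be $C^{k,\delta}$ (Proposition 3.1).

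The main difficulty is that $Y$ anticipates the noise, so that martingale estimates do not apply along it. We compare $Y$ with the deterministic initial points that shadow it for a long time. These fill a ball whose volume is controlled by the very quantity to be estimated, and a moment of order $d+1$ closes the inequality (Lemma 3.1). For (S), the moment bound comes from writing Stratonovich integrals as averages of forward and backward martingales, an idea of Lyons and Zheng ([Ly-Z]). We apply it to the two-point motion and its jets.

The passage from integrability of a cocycle to invariant manifolds is classical; see Ruelle [Ru], Carverhill [C] and Arnold [A]. We carry it out by Irwin's method ([Ir]) in order to keep track of the modulus. Integrability for non-adapted invariant measures was studied by Arnold and Imkeller ([A-I]). In [M-S.2] it is derived from the growth of the flow as $|x|\to\infty$ over a fixed time interval ([M-S.1]). The sharp growth rates of Imkeller and Scheutzow ([I-S]) allow a weaker moment of $Y$ in that argument, but do not eliminate it. Biskamp ([B]) treats Markov invariant measures under a moment condition, and Lian and Zhang ([Li-Z]) treat all invariant measures of a class of equations with a random attractor. The closest precursors of Lemma 3.1 are the chaining bounds of [Sc] and [B-S-W]. The latter show, under global hypotheses, that derivatives grow at most exponentially in time, uniformly over bounded sets.

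Ghani Varzaneh and Riedel ([G-R]) construct invariant manifolds for rough equations. They allow superlinear drifts and noises not considered here, but in the Brownian case they need more than three bounded derivatives of the noise fields. Criteria for global flows with unbounded coefficients are given in [F-I-Z] and [L-Y].

## 2. Setting and local estimates for the flow.

Let $(\theta_t)_{t\in\mathbf R}$ be a measurable, measure-preserving, ergodic flow on $(\Omega,\mathcal F,P)$. We use the two-parameter filtration $(\mathcal F_s^t)$ and the notion of semimartingale helix from [M-S.2], Section 2. An event is *sure* if it has probability one. Every $\theta$-invariant sure event in the completion of $\mathcal F$ contains one in $\mathcal F$ ([M-S.2], Proposition 2.3), and we restrict to such events without comment. The open ball with center $x$ and radius $r$ is $B(x,r)$.

**Hypothesis (I$(k,\delta)$).** $F$ is a continuous forward spatial semimartingale helix. Its local characteristics relative to $(\mathcal F_0^t)_{t\ge0}$ are $b(t,x)$ and $a(t,x,y)=\sigma(t,x)\sigma(t,y)^*$, where $\sigma$ has Hilbert–Schmidt values. For every ball $B$ and every $T>0$,

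$$\int_0^T\big(\|b(t)\|_{C^{k,\delta}(B)}+\|\sigma(t)\|^2_{C^{k,\delta}(B)}\big)\,dt<\infty\quad\text{a.s.}$$

Every covariance kernel has such a factorization, and the norms of $\sigma$ depend only on $a$.

**Hypothesis (S$(k,\delta)$).** $W$ is a two-sided Brownian motion on $\Omega$ with $W(t+s)-W(s)=W(t)\circ\theta_s$, and $g_0,\dots,g_m$ are locally $C^{k,\delta}$.

Equation (S) means the Itô equation with drift $g_0+\frac12\sum_{i\ge1}Dg_i\,g_i$. In this case we put $b:=g_0$ and $\sigma:=(g_1,\dots,g_m)$. Thus $b$ does *not* contain the correction term.

For $0<r\le1$ let

$$|f|_{x,r}:=\sum_{j=1}^k r^{j-1}\sup_{B(x,3r)}|D^jf|+r^{k-1+\delta}[D^kf]_{\delta,B(x,3r)},$$

where $[\,\cdot\,]_\delta$ is the Hölder seminorm. Put

$$\ell_r(t,x):=|b(t)|_{x,r}+|\sigma(t)|_{x,r}^2,\qquad \ell_0(t,x):=|Db(t,x)|+|D\sigma(t,x)|^2 .$$

Unless stated otherwise, constants $C,c>0$ depend only on $d,k,\delta,m$ and the moment exponents in use. Directly from the definitions,

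$$\ell_r(t,y)\le2\ell_0(t,x)+Cr^\delta\ell_1(t,x)\qquad\text{if }|y-x|\le r\le\tfrac12 .\tag{2.1}$$

Our modulus of continuity is

$$\mu(s):=s^\delta\sqrt{\delta^{-1}+\log^+(1/s)} .$$

It is increasing, and satisfies $\mu(us)\le u^{\delta/2}\mu(s)$ for $u\le1$ and $\mu(us)\le u\mu(s)$ for $u\ge1$. A $C^k$ map is $C^{k,\mu}$ if the seminorm $[D^kf]_\mu:=\sup|D^kf(x)-D^kf(y)|/\mu(|x-y|)$ is locally finite. For a local diffeomorphism $f$ on a ball $B$, set

$$[\![f]\!]_B:=\max\Big\{\max_{1\le j\le k}\sup_B|D^jf|,\ \sup_B|(Df)^{-1}|,\ [D^kf]_{\mu,B}\Big\}\ge1 .$$

We begin with a standard martingale inequality.

**Proposition 2.1.** *Let $M$ be a continuous $\mathbf R^n$-valued local martingale on $[0,1]$ with $M_0=0$. Let $\langle M\rangle$ be its total quadratic variation, $M^*:=\max_i\sup_t|M^i_t|$, and $\zeta(M):=M^*/(1+\langle M\rangle)$. Then, for $p>0$,*

$$Ee^{\zeta(M)^2}\le3n,\qquad Ee^{pM^*-p^2\langle M\rangle}\le3n .$$

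*The same bounds hold conditionally on the initial $\sigma$-algebra.*

*Proof.* We may take $n=1$. The maximal inequality for exponential supermartingales gives $P(M^*-v\langle M\rangle>u)\le2e^{-2uv}$ for $u,v>0$. Take $v=u$, respectively $v=p$, and integrate the tails. □

To treat all derivatives at once we use Carleman matrices. For a $C^k$ map $f$, let $\mathcal Jf(\xi)$ be the square matrix whose $(\alpha,\beta)$ entry, $1\le|\alpha|,|\beta|\le k$, is the coefficient of $h^\beta$ in the Taylor expansion of $(f(\xi+h)-f(\xi))^\alpha$. Its rows with $|\alpha|=1$ list the Taylor coefficients of $f$, and

$$\mathcal J(f_2\circ f_1)(\xi)=\mathcal Jf_2(f_1(\xi))\,\mathcal Jf_1(\xi).$$

These matrices carry the Hilbert–Schmidt norm. Let $\Delta:=\{(\xi,\xi')\in B(0,3)^2:\xi\ne\xi'\}$.

**Proposition 2.2.** *Let $\psi_t$, $0\le t\le1$, be a continuous family of $C^k$ diffeomorphisms of $\mathbf R^d$, equal to the identity outside $B(0,2)$. Put $A_t:=\mathcal J\psi_t$ and*

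$$K(\xi,\xi'):=\sup_t\max_\pm\max\Big\{|A_t(\xi)^{\pm1}|,\ |A_t(\xi')^{\pm1}|,\ \Big(\frac{|\psi_t(\xi)-\psi_t(\xi')|}{|\xi-\xi'|}\Big)^{\pm1}\Big\}.$$

*Suppose that a number $\Theta\ge1$ and a measurable function $\zeta\ge0$ satisfy*

$$\sup_t|A_t(\xi)-A_t(\xi')|\le\Theta K^{10}(1+\zeta)|\xi-\xi'|^\delta\quad\text{a.e. on }\Delta .\tag{2.2}$$

*Then for every $p\ge1$ there is $p'=p'(p,d,\delta)$ such that*

$$\sup_t[\![\psi_t]\!]_{B(0,1)}^p\le C\Theta^{11p}U,\qquad U:=\iint_\Delta\big(K^{p'}+e^{\zeta^2/4}\big)\,d\xi\,d\xi' .$$

*Proof.* We use the Garsia–Rodemich–Rumsey inequality ([S-V], Theorem 2.1.3 and Exercise 2.4.1). If $f$ is continuous on $B(0,3)$, $\Psi$ is an increasing homeomorphism of $[0,\infty)$, and $\iint_\Delta\Psi(|f(\xi)-f(\xi')|/|\xi-\xi'|^\delta)\le V$, then

$$|f(\xi)-f(\xi')|\le C\int_0^{2|\xi-\xi'|}\Psi^{-1}(CVu^{-2d})\,u^{\delta-1}du .$$

Choose $n>\max(2d/\delta,20p)$ and $p'=24n$. The matrices $A_t^{-1}$ satisfy (2.2) with $K^{12}$ in place of $K^{10}$. Apply the inequality to $A_t^{\pm1}$ with $\Psi(u)=u^n$. Since $A_t=I$ outside $B(0,2)$ and $U\ge c$, we get

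$$N:=\sup_{t,\xi}\max_\pm|A_t(\xi)^{\pm1}|\le C\Theta U^{1/n}.$$

Both $\psi_t$ and $\psi_t^{-1}$ are $N$-Lipschitz, so $K\le N$. Now apply the inequality to $A_t/(4\Theta N^{10})$ with $\Psi(u)=e^{u^2}-1$ and $V=2U$. This gives

$$[A_t]_{\mu,B(0,3)}\le C\Theta N^{10}\sqrt{\log(2+U)}\le C\Theta^{11}U^{10/n}\sqrt{\log(2+U)} .$$

As $10p/n<1/2$, the assertion follows. □

Fix a smooth $\chi$ with compact support in $B(0,2)$ and $\chi=1$ on $B(0,1)$. For $R\in\mathbf N$, the *truncated equation* is obtained by multiplying $F$, or all the $g_i$, by $\chi(\cdot/R)$. By part (i) of Theorem 2.1 below, it generates a cocycle $\phi^R$, and these cocycles are consistent. We define $\phi(t,x,\omega):=\phi^R(t,x,\omega)$ whenever the $\phi^R$-trajectory stays in $B(0,R)$ between times $0$ and $t$. This is the maximal local cocycle of the equation.

The *regularity radius* $q(x,\omega)$ is the largest $q\in[0,1]$ such that, for all $t\in[0,1]$, the map $\phi(t,\cdot,\omega)$ is defined on $B(x,q)$ and $[\![\phi(t,\cdot,\omega)]\!]_{B(x,q)}\le1/q$. Since $B(y,q-|x-y|)\subset B(x,q)$,

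$$|q(x,\omega)-q(y,\omega)|\le|x-y| .\tag{2.3}$$

Consequently, for $p>d$,

$$q(x,\omega)^{d-p}\le C\int_{B(x,1)}q(y,\omega)^{-p}\,dy .\tag{2.4}$$

(If $q(x,\omega)=0$, the integral diverges.) For integers $j\ge0$ put

$$H_{j,r}(x):=\int_0^1\ell_r\big(j+t,\phi(t,x,\theta_j\omega)\big)\,dt .$$

A product containing the factor $e^{-CH_{j,r}(x)}$ is taken to be zero if this trajectory does not exist on $[0,1]$.

**Theorem 2.1.** *Assume (I$(k,\delta)$) or (S$(k,\delta)$).*

(i) *Each truncated equation generates a perfect cocycle $\phi^R$ of $C^k$ diffeomorphisms, continuous in time. On an invariant sure event, every piece of a $\phi^R$-trajectory in $B(0,R)$ is a piece of a $\phi^{R'}$-trajectory for all $R'>R$.*

(ii) *Almost surely, $q(x,\omega)>0$ for every $x$ whose trajectory exists on $[0,1]$.*

(iii) *For (I), let $p\ge1$, $0<r\le1$, and let $x$ be an $\mathcal F_0^j$-measurable point. Then*

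$$E\big[q(x,\theta_j\omega)^{-p}e^{-CH_{j,r}(x)}\,\big|\,\mathcal F_0^j\big]\le Cr^{-kp}.\tag{2.5}$$

(iv) *For (S), let $p\ge1$, $0<r\le1$, and let $u,v\ge0$ be Borel functions. Then*

$$E\int q(x,\omega)^{-p}e^{-CH_{0,r}(x)}\,u(x)\,v(\phi(1,x,\omega))\,dx\le Cr^{-kp}\|u\|_{L^2}\|v\|_{L^2}.\tag{2.6}$$

(v) *If $g_0,\dots,g_m\in C_b^{k,\delta}$, then (S) generates a global cocycle of $C^k$ diffeomorphisms of $\mathbf R^d$.*

The constants in (2.5) and (2.6) do not depend on the coefficients.

*Proof.* We treat (I) here, and (S) in the Appendix.

The truncated equation has a flow of $C^k$ diffeomorphisms whose derivatives solve the formally differentiated equations ([Ku], Section 4.6, in particular Theorem 4.6.5). By the helix property and uniqueness, the cocycle identity holds almost surely for each fixed shift. A continuous crude cocycle of diffeomorphisms is indistinguishable from a perfect one ([A-S]; [A], Theorem 1.3.2). Consistency holds for rational initial data by local uniqueness, and for all data by continuity. The event on which it holds is invariant. This proves (i).

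Next we prove (2.5) for a truncated equation, shifting time so that $[j,j+1]$ becomes $[0,1]$. Let $X_t$ be the trajectory of $x$, let $H:=H_{j,r}(x)$, and put

$$\tilde F(t,\xi):=r^{-1}\chi(\xi)\int_0^t\big[F(ds,X_s+r\xi)-F(ds,X_s)\big].$$

The characteristics of $\tilde F$ satisfy

$$\|\tilde b(t)\|_{C^{k,\delta}}+\|\tilde\sigma(t)\|^2_{C^{k,\delta}}\le C\ell_r(t,X_t).$$

Its flow $\psi_t$ fixes $0$ and is as in Proposition 2.2. As long as $|\psi_t(\xi)|<1$, the process $X_t+r\psi_t(\xi)$ solves (I), and so is the trajectory of $x+r\xi$. If $|\xi|<1/\sup_t[\![\psi_t]\!]_{B(0,1)}$, this lasts for all $t\le1$. Undoing the scaling, we obtain

$$q(x,\theta_j\omega)^{-1}\le r^{-k}\sup_t[\![\psi_t]\!]_{B(0,1)}.\tag{2.7}$$

Let $\pi_t(h)$ be the Taylor polynomial of degree $k$ of $\psi_t(\xi+h)-\psi_t(\xi)$. Modulo terms of degree greater than $k$ in $h$,

$$d\pi_t=\sum_{1\le|\beta|\le k}\frac{\pi_t^\beta}{\beta!}\,D^\beta\tilde F(dt,\psi_t(\xi)).$$

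The rows of $A:=A_t(\xi)$ are the coefficient vectors of the monomials $\pi_t^\alpha$. Itô's formula for these monomials gives $dA=dL\,A$. Here the entries of $L$ are universal linear combinations of the components of $\int D^\beta\tilde F(ds,\psi_s(\xi))$, $1\le|\beta|\le k$, and of their mutual brackets. Define $A',L'$ in the same way at $\xi'$.

Write $dV=O(\kappa)$ if the drift density of $V$ is bounded by $C\kappa\,\ell_r(t,X_t)$ and its bracket density by $C\kappa^2\ell_r(t,X_t)$. The bounds on $\tilde b,\tilde\sigma$ and the Kunita–Watanabe inequality give

$$dL=O(1),\qquad d(L'-L)=O\big(|\psi_t(\xi)-\psi_t(\xi')|^\delta\big).$$

By Itô's formula, $\log|A^{\pm1}|$, $\log|A'^{\pm1}|$ and $\log|\psi_t(\xi)-\psi_t(\xi')|$ all have differential $O(1)$. Proposition 2.1 therefore yields $E[K^{p'}e^{-CH}\mid\mathcal F_0^j]\le C$, uniformly on $\Delta$. Moreover,

$$d(A^{-1}A')=A^{-1}\big(d(L'-L)-dL\,d(L'-L)\big)A'=O\big(K^3|\xi-\xi'|^\delta\big).$$

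The martingale part $M$ of $(A^{-1}A'-I)/|\xi-\xi'|^\delta$ thus has $\langle M\rangle\le CK^6H$. Hence (2.2) holds with $\Theta=C(1+H)$ and $\zeta=\zeta(M)$. To have joint measurability, replace $\zeta$ by the least non-negative number for which (2.2) holds. Since $(1+H)^{11p}\le Ce^H$, Propositions 2.1 and 2.2 and (2.7) prove (2.5).

For a truncated equation, $\sup_xH_{0,1}(x)<\infty$ a.s. Thus $q^{-d-1}$ is almost surely locally integrable in $x$, and (2.4) proves (ii).

Finally, if a trajectory of the original equation exists on $[0,1]$, then its $q$ and $H$ equal those of the truncated equation for all large $R$. So (ii) carries over, and (2.5) carries over by Fatou's lemma. □

## 3. Stable and unstable manifolds.

Throughout this section, (I$(k,\delta)$) or (S$(k,\delta)$) is in force.

**Definition 3.1.** A random variable $Y:\Omega\to\mathbf R^d$ is a *stationary solution* if $\phi(t,Y(\omega),\omega)$ is defined and equals $Y_t:=Y(\theta_t\omega)$ for all $t\in\mathbf R$ and all $\omega$ in an invariant sure event. It is *admissible* if

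$$\sup_{j\ge0}E\int_j^{j+1}\ell_0(t,Y_t)\,dt<\infty,\tag{A}$$

$$\sup_{j\ge0}E\log^+\int_j^{j+1}\ell_1(t,Y_t)\,dt<\infty .\tag{B}$$

No adaptedness is required of $Y$. If the characteristics are stationary, only $j=0$ matters. For white noise, (A) and (B) reduce to (1.1).

**Examples.**

(i) For white noise and $C_b^{k,\delta}$ vector fields, $\ell_0$ and $\ell_1$ are bounded. Every stationary solution is then admissible.

(ii) Let $g_0$ be a polynomial of degree $n_0\ge1$, and $g_1,\dots,g_m$ polynomials of degree at most $n_1$. Then $Y$ is admissible, in either calculus, if it has a moment of order $\max(n_0-1,2n_1-2)$.

The next lemma is the central step.

**Lemma 3.1.** *If $Y$ is admissible, then $E\log\big(1/q(Y(\omega),\omega)\big)<\infty$.*

*Proof.* Take $p=d+1$, let $C$ be the constant of (2.5) or (2.6), and set

$$\Xi_j(y):=\sum_{r\in\{1/2,1/4,\dots\}}r^{kp+1}\,q(y,\theta_j\omega)^{-p}\,e^{-CH_{j,r}(y)} .$$

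Write $y_t:=\phi(t,y,\omega)$ and $B:=B(0,R)$, and define

$$I_n:=\int_B\mathbf 1_B(y_n)\prod_{j<n}\Xi_j(y_j)\,dy,$$

the integrand being zero if the trajectory does not exist on $[0,n]$. We claim that

$$EI_n\le|B|\,C^n .\tag{3.1}$$

For (I), this follows from (2.5) by successive conditioning. For (S), (2.6) shows that $\mathcal Tv(y):=E[\Xi_0(y)v(y_1)]$ has norm at most $C$ on $L^2(\mathbf R^d)$. Independence of the Brownian increments gives $EI_n=\langle\mathbf 1_B,\mathcal T^n\mathbf 1_B\rangle$, and (3.1) follows.

We now bound $I_n$ from below, path by path. Put

$$q_j:=q(Y_j,\theta_j\omega),\qquad a_j:=\int_j^{j+1}\ell_0(t,Y_t)\,dt,\qquad b_j:=\int_j^{j+1}\ell_1(t,Y_t)\,dt .$$

Almost surely all $q_j>0$, by Theorem 2.1(ii). Let $r_j$ be the largest element of $\{1/2,1/4,\dots\}$ with $r_j^\delta b_j\le1$. Suppose that

$$|y-Y_0|<\prod_{j<n}r_jq_j .\tag{3.2}$$

On $B(Y_j,q_j)$, the flow starting at time $j$ is $q_j^{-1}$-Lipschitz for one unit of time. By induction,

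$$|y_j-Y_j|<\prod_{j\le i<n}r_iq_i\quad(j\le n),\qquad|y_t-Y_t|<r_j\quad(j\le t\le j+1\le n).$$

Hence $q(y_j,\theta_j\omega)\le2q_j$ by (2.3), and $H_{j,r_j}(y_j)\le2a_j+C$ by (2.1).

Keep only the term $r=r_j$ in $\Xi_j$, and integrate only over the ball (3.2). On the event $\{|Y_0|,|Y_n|\le R-1\}$ we obtain

$$I_n\ge c\prod_{j<n}(r_jq_j)^d\,r_j^{kp+1}\,(2q_j)^{-d-1}\,e^{-C(1+a_j)} .$$

One power of $q_j^{-1}$ survives. Thus, on this event,

$$S_n:=\frac1n\sum_{j<n}\log\frac1{q_j}\le\frac1n\log^+I_n+\frac Cn\sum_{j<n}(1+a_j+\log^+b_j).$$

By (3.1), Jensen's inequality, (A) and (B), there is $C'<\infty$, independent of $R$, such that for every $M>0$,

$$\limsup_{n\to\infty}E\min(S_n,M)\le C'+2M\,P(|Y|>R-1).$$

Birkhoff's theorem for non-negative functions gives $S_n\to S\in[0,\infty]$ a.s., with $ES=E\log(1/q_0)$. Letting $n$, then $R$, then $M$ tend to infinity, we get $ES\le C'$. □

Introduce the centered cocycle and its linearization:

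$$Z(t,x,\omega):=\phi(t,Y(\omega)+x,\omega)-Y(\theta_t\omega),\qquad T(t,\omega):=D_xZ(t,0,\omega).$$

Let $Q(\omega)$ be the least $Q\ge1$ such that, for all $|t|\le1$, the map $Z(t,\cdot,\omega)$ is defined on $B(0,1/Q)$ and $[\![Z(t,\cdot,\omega)]\!]_{B(0,1/Q)}\le Q$.

**Lemma 3.2.** *Let $Y$ be admissible. Then $T$ has finite non-random Lyapunov exponents $\lambda_i$, and a measurable invariant Oseledec splitting with projections $\Pi_i(\omega)$. There is an invariant sure event $\Omega^*$ such that, for $\omega\in\Omega^*$, $\eta>0$ and $s,t\in\mathbf R$,*

$$\begin{aligned}Q(\theta_t\omega)&\le C_\eta(\omega)e^{\eta|t|},\\ |T(t-s,\theta_s\omega)\Pi_i(\theta_s\omega)|&\le C_\eta(\omega)e^{\lambda_i(t-s)+\eta(|s|+|t|)},\end{aligned}\tag{3.3}$$

*with $C_\eta(\omega)<\infty$.*

*Proof.* Let $f$ be injective, with $f(0)=0$ and $[\![f]\!]_{B(0,q)}\le1/q$. Then $f(B(0,q))\supset B(0,q^2)$, and the chain rule gives $[\![f^{-1}]\!]_{B(0,q^2)}\le Cq^{-C}$. Compositions obey similar polynomial bounds.

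For $0\le s\le1$ and $|t|\le1$, the map $Z(t,\cdot,\theta_s\omega)$ is, near $0$, a composition of at most three maps $Z(u,\cdot,\theta_j\omega)^{\pm1}$ with $0\le u\le1$ and $|j|\le1$. Therefore

$$\sup_{0\le s\le1}Q(\theta_s\omega)\le C(q_{-1}q_0q_1)^{-C}.$$

Lemma 3.1 and the Borel–Cantelli lemma give the first bound almost surely.

Also, $\sup_{0\le t\le1}\log^+|T(t,\omega)^{\pm1}|\le\log(1/q_0)$ is integrable. The two-sided multiplicative ergodic theorem ([A], Theorem 3.4.11 and Section 4.3) then provides the splitting. It asserts that $t^{-1}\log|T(t,\omega)v|\to\lambda_i$ as $t\to\pm\infty$, uniformly over unit vectors in the range of $\Pi_i(\omega)$, and that $\log|\Pi_i(\theta_t\omega)|=o(|t|)$. Since $T(t-s,\theta_s\omega)=T(t,\omega)T(s,\omega)^{-1}$, the second bound follows. The set on which (3.3) holds for every $\eta$ is invariant. □

**Definition 3.2.** An admissible $Y$ is *hyperbolic* if no $\lambda_i$ vanishes. We write $\lambda^-$ for the largest negative exponent and $\lambda^+$ for the smallest positive one, with the values $-\infty$ and $+\infty$ if there is none. The stable and unstable subspaces are $\mathcal S(\omega)$ and $\mathcal U(\omega)$, with projections $\Pi^s(\omega)$ and $\Pi^u(\omega)$.

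**Theorem 3.1.** *(Stable and unstable manifolds)*

*Assume (I$(k,\delta)$) or (S$(k,\delta)$), and let $Y$ be an admissible hyperbolic stationary solution. Fix $\gamma_1\in(\lambda^-,0)$ and $\gamma_2\in(-\lambda^+,0)$. On an invariant sure event $\Omega^*\in\mathcal F$ there are random variables $0<\rho_i<\beta_i$, $i=1,2$, and compact $C^{k,\mu}$ discs $\tilde{\mathcal S}(\omega)$, $\tilde{\mathcal U}(\omega)$ through $Y(\omega)$, such that the following hold for every $\omega\in\Omega^*$.*

(a) *$\tilde{\mathcal S}(\omega)$ consists of those $x\in\bar B(Y(\omega),\rho_1(\omega))$ whose trajectory exists for all $t\ge0$ and satisfies*

$$|\phi(n,x,\omega)-Y(\theta_n\omega)|\le\beta_1(\omega)e^{\gamma_1n},\qquad n=0,1,2,\dots$$

*Its tangent space at $Y(\omega)$ is $\mathcal S(\omega)$, whose dimension is non-random.*

(b) *The flow contracts $\tilde{\mathcal S}(\omega)$ at the linear rate:*

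$$\limsup_{t\to\infty}\frac1t\log\sup_{\substack{x,x'\in\tilde{\mathcal S}(\omega)\\x\ne x'}}\frac{|\phi(t,x,\omega)-\phi(t,x',\omega)|}{|x-x'|}\le\lambda^- .$$

(c) *$\phi(t,\cdot,\omega)\tilde{\mathcal S}(\omega)\subset\tilde{\mathcal S}(\theta_t\omega)$ for all sufficiently large real $t$, and $T(t,\omega)\mathcal S(\omega)=\mathcal S(\theta_t\omega)$ for all $t$.*

(d) *With time reversed, (a)–(c) hold for $\tilde{\mathcal U},\mathcal U,\rho_2,\beta_2,\gamma_2,-\lambda^+$ in place of $\tilde{\mathcal S},\mathcal S,\rho_1,\beta_1,\gamma_1,\lambda^-$.*

(e) *The tangent spaces of the two discs at $Y(\omega)$ are complementary.*

(f) *Both discs depend measurably on $\omega$ in the Hausdorff metric.*

*If the hypotheses hold for every $k$, the discs are $C^\infty$.*

Together with Theorem 2.1(v) and Example (i), the theorem gives the following statement, which contains the conjecture of [M-S.2].

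**Corollary 3.1.1.** *(White noise, bounded derivatives)*

*Let $g_0,\dots,g_m\in C_b^{k,\delta}$, not necessarily bounded. Then (S) generates a global cocycle of $C^k$ diffeomorphisms. Every stationary solution has a finite Lyapunov spectrum, and the conclusions of Theorem 3.1 hold whenever this spectrum does not contain $0$. The same is true of the Itô equation with these vector fields.*

**Remarks.**

(i) For (I), every stationary solution is admissible if $\sup_jE\int_j^{j+1}\sup_x\ell_1(t,x)\,dt<\infty$. The hypotheses of [M-S.2] on $F$ imply this when the characteristics are stationary. In general they bound $\ell_1$ only on each finite time interval. Even then, (2.4) and (2.5) show that $\sup_xq(x,\omega)^{-1}(1+|x|)^{-d-1}$ is integrable, so the conclusion of Lemma 3.1 holds if $E\log^+|Y|<\infty$. Admissibility is used only through that lemma. Hence our conclusions hold in every case covered by [M-S.2], Theorem 3.1.

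(ii) Corollary 3.1.1 applies to every ergodic invariant probability measure of the skew product with marginal $P$, whether Markov or not. One takes $\Omega\times\mathbf R^d$ with this measure as the probability space, and $Y(\omega,x):=x$.

*Proof of Theorem 3.1.*

If there is no negative exponent, the construction below gives $\tilde{\mathcal S}=\{Y\}$. Write $\gamma:=\gamma_1$ and $\eta:=|\gamma|\delta/8$. Constants may now depend on $\gamma$. Fix $\omega$ in the event $\Omega^*$ of Lemma 3.2. For integers $n,j\ge0$ set

$$G(n,j):=\begin{cases}T(n-j,\theta_j\omega)\Pi^s(\theta_j\omega),&j\le n,\\-T(n-j,\theta_j\omega)\Pi^u(\theta_j\omega),&j>n.\end{cases}$$

Let $R=R(\omega)$ be the least number $\ge1$ such that, for all $n,j\ge0$,

$$|G(n,j)|\le Re^{\gamma(n-j)+\eta j},\qquad Q(\theta_j\omega)\le Re^{\eta j}.\tag{3.4}$$

It is measurable. Using (3.3) with an arbitrarily small exponent, we see that $R$ is finite and

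$$\log R(\theta_t\omega)=o(|t|),\qquad|t|\to\infty .\tag{3.5}$$

Let $E_\gamma$ be the Banach space of sequences $\mathbf x=(x_n)_{n\ge0}$ with norm $\|\mathbf x\|_\gamma:=\sup_ne^{-\gamma n}|x_n|$. Put $f_j(x):=Z(1,x,\theta_j\omega)-T(1,\theta_j\omega)x$. For $v\in\mathcal S(\omega)$ and $\|\mathbf x\|_\gamma<1/R$, define

$$(\mathcal Lv)_n:=G(n,0)v,\qquad\mathcal N(\mathbf x)_n:=\sum_{j\ge0}G(n,j+1)f_j(x_j).$$

Then $\|\mathcal L\|\le R$. The $j$-th term of $\mathcal N$ is the composition of three maps: evaluation at $j$, of norm $e^{\gamma j}$; the map $f_j$; and a linear map into $E_\gamma$ of norm at most $CRe^{(\eta-\gamma)j}$.

We have $f_j(0)=0$ and $|Df_j(x)|\le CRe^{\eta j}|x|^{\delta/2}$. As $\gamma\delta/2=-4\eta$, the derivative of the $j$-th term has norm at most $CR^2e^{-2\eta j}\|\mathbf x\|_\gamma^{\delta/2}$. Its derivatives of orders $2,\dots,k$ are bounded by $CR^2e^{-2\eta j}$. So is the $\mu$-seminorm of its $k$-th derivative, because $\mu(e^{\gamma j}s)\le e^{-4\eta j}\mu(s)$. Summing over $j$, we find that $\mathcal N$ is $C^{k,\mu}$ and

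$$\|D\mathcal N(\mathbf x)\|\le CR^2\|\mathbf x\|_\gamma^{\delta/2}.$$

Put $\beta_1:=cR^{-6/\delta}$ and $\rho_1:=\beta_1/(4R^2)$. Here $c$ is so small that $2\beta_1<1/R$, and that $\|D\mathcal N\|\le1/(10R)$ on the ball of radius $2\beta_1$.

The sequence $\mathbf y=\mathcal N(\mathbf x)$ satisfies $y_{n+1}=T(1,\theta_n\omega)y_n+f_n(x_n)$ and $\Pi^sy_0=0$. An orbit of the linear cocycle lies in $E_\gamma$ exactly when it starts in $\mathcal S(\omega)$. Hence a sequence with $\|\mathbf x\|_\gamma\le\beta_1$ is an orbit of $Z$ if and only if

$$\mathbf x=\mathcal Lv+\mathcal N(\mathbf x),\qquad v=\Pi^sx_0 .$$

For $|v|<\beta_1/(2R)$, the contraction principle gives a unique solution $\mathbf x(v)$ in this ball, and it is $2R$-Lipschitz in $v$. The implicit function theorem and the formula $D\mathbf x=(I-D\mathcal N(\mathbf x))^{-1}\mathcal L$ show that it is $C^{k,\mu}$. Its initial point is $v+\varphi(v)$, where

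$$\varphi(v)\in\mathcal U(\omega),\qquad\varphi(0)=0,\qquad D\varphi(0)=0,\qquad|D\varphi|\le1/5 .$$

Since $|\Pi^s|\le R$, the set described in (a) is the translate by $Y(\omega)$ of the part of this graph in $\bar B(0,\rho_1)$. The function $|v+\varphi(v)|$ has positive derivative along rays and exceeds $\rho_1$ near the edge of its domain. That part is therefore a compact disc, and (a) is proved.

For (b), fix $\gamma'\in(\lambda^-,\gamma)$ and let $\mathbf w:=\mathbf x(v)-\mathbf x(v')$. By the mean value theorem,

$$\mathbf w=\mathcal L(v-v')+\sum_{j\ge0}G(\cdot,j+1)B_jw_j,$$

with matrices satisfying $|B_j|\le CRe^{-3\eta j}$. The first bound of (3.4) also holds with $\gamma'$ and a larger constant. So the $j$-th summand, as an operator acting on $\mathbf w$, has norm at most $C(\omega)e^{-2\eta j}$ on both $E_\gamma$ and $E_{\gamma'}$.

Choose $j_0=j_0(\omega,\gamma')$ so that the sum over $j\ge j_0$ has norm at most $1/2$ on both spaces. The finitely many remaining terms have $E_{\gamma'}$-norm at most $C(\omega)|v-v'|$. The Neumann series now gives $\|\mathbf w\|_{\gamma'}\le C(\omega)|w_0|$. Between times $n$ and $n+1$, distances grow by a factor at most $Q(\theta_n\omega)=e^{o(n)}$. Letting $\gamma'\downarrow\lambda^-$ proves (b).

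By (b), uniformly in $x\in\tilde{\mathcal S}(\omega)$ and $t,n\ge0$,

$$|\phi(t+n,x,\omega)-Y(\theta_{t+n}\omega)|\le C(\omega)e^{\gamma t}e^{\gamma n}.$$

By (3.5), $C(\omega)e^{\gamma t}<\rho_1(\theta_t\omega)<\beta_1(\theta_t\omega)$ for large $t$. This and the invariance of the Oseledec splitting prove (c).

The same argument shows that $\phi(t,\cdot,\omega)\tilde{\mathcal S}(\omega)$ eventually lies in the interior of the disc constructed with any larger $k$ for which the hypotheses hold. The dimensions agree, so the $C^\infty$ assertion follows.

The bounds (3.3) are symmetric under time reversal, which gives (d). Assertion (e) is the identity $\mathbf R^d=\mathcal S\oplus\mathcal U$.

Finally, $\tilde{\mathcal S}(\omega)$ is the closure of the set of those points $Y+v+\varphi(v)$, with $v=\Pi^s(\omega)e$ and $e\in\mathbf Q^d$, which are defined and lie in $B(Y,\rho_1)$. These points are measurable, being limits of Picard iterates. The same applies to $\tilde{\mathcal U}$, and (f) follows. □

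**Sharpness.**

**Proposition 3.1.** *Let $\tilde\mu>0$ satisfy $\tilde\mu(s)=o(\mu(s))$ as $s\downarrow0$. There is a bounded $g\in C_b^{k,\delta}(\mathbf R)$ with the following property. The origin is a hyperbolic stationary solution of*

$$dx=-x\,dt,\qquad dy=y\,dt+(g(x)-g(0))\,dW,$$

*its stable manifold is locally a graph $y=h(x)$, and almost surely*

$$\limsup_{x,x'\to0,\ x\ne x'}\frac{|h^{(k)}(x)-h^{(k)}(x')|}{\tilde\mu(|x-x'|)}=\infty .$$

The Itô and Stratonovich forms of this equation coincide.

*Proof.* For rapidly increasing integers $N_n\ge2^n$, let

$$g(x):=\sum_{n\ge1}2^{-n}N_n^{-k-\delta}\cos(N_nx-k\pi/2).$$

Then $g$ is bounded and $C_b^{k,\delta}$. The exponents are $\pm1$ and the unstable subspace is the $y$-axis, so the stable manifold is locally a graph over the $x$-axis. Variation of constants gives

$$h(x)=-\int_0^\infty e^{-s}\big(g(e^{-s}x)-g(0)\big)\,dW(s).$$

The integrand is a $C^{k,\delta}$ function of $x$ with values in $L^2(ds)$. By Kolmogorov's criterion we may differentiate $k$ times under the integral. Substituting $u=e^{-s}$, we get

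$$h^{(k)}(x)=\int_0^1u^{k+1/2}g^{(k)}(ux)\,d\tilde W(u)$$

for a Brownian motion $\tilde W$.

Take the symmetric second difference of $h^{(k)}$ with step $1/N_n$ at the point $2\pi j/N_n$, for $1\le j\le\sqrt{N_n}$. It equals $2^{-n}N_n^{-\delta}(\xi_j+\epsilon_{n,j})$, where

$$\xi_j:=\int_0^12u^{k+1/2}(\cos u-1)\cos(2\pi ju)\,d\tilde W(u)$$

comes from the $n$-th term of $g$. The remainder $\epsilon_{n,j}$ is centered Gaussian, with standard deviation at most

$$2^nN_n^\delta\Big(N_n^{-2}\sum_{l<n}N_l^2+4\sum_{l>n}N_l^{-\delta}\Big).$$

Choose the $N_n$ so that this tends to zero and $\tilde\mu(1/N_n)\le4^{-n}\mu(1/N_n)$.

The functions $\cos(2\pi ju)$ are orthogonal on $[1/2,1]$, where the weight in $\xi_j$ is bounded away from zero. So $E(\xi_i-\xi_j)^2\ge c$ for $i\ne j$, while $E\xi_j^2\le C$. Sudakov's inequality and Gaussian concentration ([L-T], Chapter 3) give $\max_j\xi_j\ge c_1\sqrt{\log N_n}$ outside an event of probability $O(N_n^{-c})$. A union bound gives $\max_j|\epsilon_{n,j}|\le\frac12c_1\sqrt{\log N_n}$ outside another such event.

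By the Borel–Cantelli lemma, for all large $n$ one of the second differences is at least $c2^{-n}\mu(1/N_n)\ge c2^n\tilde\mu(1/N_n)$. One of its two constituent first differences is at least half as large in absolute value. The points involved tend to $0$. □

We close with three examples on the hypotheses. Let $c_t\ge0$ be a continuous function of $W(t)-W(t-1)$, and let the filtration contain the whole past of $W$.

(i) *Condition (A).* At $Y=0$, the equations $d\phi=c_t\phi\,dt$ and $d\phi=c_t\phi\,dW$ have exponents $Ec_0$ and $-\frac12Ec_0^2$. These are finite exactly when (A) holds.

(ii) *Condition (B).* For $d\phi=(-\phi+c_t\phi^2)\,dt$ and $Y=0$, condition (A) holds and the exponent is $-1$. Condition (B) says that $E\log^+\int_0^1c_t\,dt<\infty$. The solution satisfies

$$e^{-t}/\phi(t,x)=1/x-\int_0^te^{-s}c_s\,ds .$$

The variables $\int_{2j}^{2j+1}c_s\,ds$ are independent and identically distributed. If (B) fails, the Borel–Cantelli lemma gives $\int_0^\infty e^{-s}c_s\,ds=\infty$, and every $x>0$ explodes. In this family, (B) is therefore necessary and sufficient for the conclusion of Theorem 3.1.

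(iii) *White noise in (S).* Take $c_t=\exp((W(t)-W(t-1))^2)$ and $Y_t=\int_{-\infty}^te^{s-t}c_s\,dW(s)$. Consider Kunita's Stratonovich equation driven by

$$-x\,dt+\big(c_t+1-\cos(x-Y_t)\big)\,dW .$$

All spatial derivatives of its coefficients are bounded. The Itô correction vanishes at $x=Y_t$ and has derivative $c_t/2$ there. So $Y$ is stationary, with exponent $-1+\frac12Ec_0=\infty$. For general semimartingale helices, the correction must therefore be counted as part of the drift, and the equation treated as a case of (I).

## 4. Appendix. The Stratonovich equation.

We prove Theorem 2.1 for (S). Write $W_0(t):=t$, and suppose first that the $g_i$ are smooth with compact support. Fix $r$ and put

$$\tilde g_i(x,\xi):=r^{-1}\chi(\xi)\big[g_i(x+r\xi)-g_i(x)\big].$$

The fields $(g_i(x),\tilde g_i(x,\xi))$ generate a Stratonovich flow $(X_t,\psi_t(\xi))$ of smooth diffeomorphisms of $\mathbf R^{2d}$. Here $X_t=\phi(t,x)$, and $\psi_t$ depends on $x$. As before, $\psi_t$ satisfies (2.7). Define $A_t$ and $K$ as in Proposition 2.2, and let $H:=H_{0,r}(x)$. By the chain rule,

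$$dA_t(\xi)=\sum_{i=0}^m\Gamma_i(X_t,\psi_t(\xi))A_t(\xi)\circ dW_i,$$

where the entries of $\Gamma_i$ are universal linear combinations of the components of $D_\xi^\beta\tilde g_i$, $1\le|\beta|\le k$. In particular, $\|\Gamma_i(x,\cdot)\|_{C^{0,\delta}}\le C|g_i|_{x,r}$.

Let $n$ be the size of these matrices, and let $O:=\mathbf R^d\times\Delta\times GL_n\times GL_n$, with points $z=(x,\xi,\xi',V,V')$. The maps

$$\Phi_t(z):=\big(X_t,\psi_t(\xi),\psi_t(\xi'),A_t(\xi)V,A_t(\xi')V'\big)$$

are diffeomorphisms of $O$. They form the Stratonovich flow of the fields

$$G_i(z):=\big(g_i(x),\tilde g_i(x,\xi),\tilde g_i(x,\xi'),\Gamma_i(x,\xi)V,\Gamma_i(x,\xi')V'\big).$$

Equip $O$ with the measure

$$\nu(dz):=(1+|V|^2)^{-n^2}(1+|V'|^2)^{-n^2}dz,$$

whose $x$-marginal is a finite multiple of Lebesgue measure. The map $\hat\Phi_s:=\Phi_s\circ\Phi_1^{-1}$ depends only on the increments of $W$ in $[s,1]$.

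**Lemma 4.1.** *For smooth $f_1,\dots,f_m$ on $O$, take jointly measurable versions of the forward and backward Itô integrals*

$$M_t(z):=\sum_{i=1}^m\int_0^tf_i(\Phi_sz)\,dW_i(s),\qquad\hat M_t(z):=\sum_{i=1}^m\int_t^1f_i(\hat\Phi_sz)\,\hat dW_i(s).$$

*Then, for $\nu\otimes P$-almost every $(z,\omega)$ and all $t\in[0,1]$,*

$$\sum_{i=1}^m\int_0^tf_i(\Phi_sz)\circ dW_i(s)=\tfrac12M_t(z)+\tfrac12(\hat M_0-\hat M_t)(\Phi_1z),$$

$$\langle M\rangle(z)=\langle\hat M\rangle(\Phi_1z)=\sum_{i=1}^m\int_0^1|f_i(\Phi_sz)|^2ds .$$

*Proof.* The Stratonovich integral is the limit in probability of the average of the left and right Riemann sums. The left sums converge to $M_t(z)$. The right sums are the backward Itô sums for $(\hat M_0-\hat M_t)(w)$, evaluated at $w=\Phi_1z$. For each fixed $w$ they converge in probability. Hence they converge in measure for any probability measure equivalent to $\nu\otimes P$.

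The bijection $(z,\omega)\mapsto(\Phi_1z,\omega)$ preserves null sets in both directions, so this convergence survives the substitution. This proves the first identity for rational $t$, and continuity extends it to all $t$. The second follows from $\hat\Phi_s\circ\Phi_1=\Phi_s$. □

Let $O_0$ be the part of $O$ where $|V-I|,|V'-I|<1/2$. Call a random field $S\ge0$ *split* if

$$S(z)\le S_+(z)\,S_-(\Phi_1z)\quad\text{a.e. on }O_0\times\Omega,$$

for measurable fields $S_\pm\ge0$ with $\sup_{z\in O}ES_\pm(z)^4\le C$. Finite sums of split fields are split.

**Lemma 4.2.**

(i) *If $f_0,\dots,f_m$ are smooth and $|f_i(z)|\le C|g_i|_{x,r}$, then for each $p>0$ and a suitable $C$, the field*

$$\exp\Big(p\sup_{t\le1}\Big|\sum_{i=0}^m\int_0^tf_i(\Phi_sz)\circ dW_i\Big|-CH\Big)$$

*is split.*

(ii) *If $S$ is split and $u,v\ge0$, then*

$$E\int_{O_0}S\,e^{-CH}u(x)v(X_1)\,d\nu\le C\|u\|_{L^2}\|v\|_{L^2}.$$

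*Proof.* (i) By Lemma 4.1, the supremum is at most $CH+M^*(z)+\hat M^*(\Phi_1z)$, and both brackets are at most $CH$. Take $S_+:=\exp(pM^*-4p^2\langle M\rangle)$, and define $S_-$ likewise from $\hat M$. Proposition 2.1 bounds their fourth moments.

(ii) Let $J$ be the Jacobian of $\Phi_1$ relative to $\nu$. Liouville's formula gives

$$\log J(z)=\sum_{i=0}^m\int_0^1\operatorname{div}_\nu G_i(\Phi_sz)\circ dW_i .$$

The divergence involves only $\operatorname{div}g_i$, $\operatorname{div}_\xi\tilde g_i$, $\operatorname{tr}\Gamma_i$, and the logarithmic derivative of the weight along $G_i$. Thus $|\operatorname{div}_\nu G_i|\le C|g_i|_{x,r}$. By (i), $J^{-1/2}e^{-CH}$ is split, say with factors $J_\pm$. Regarding $u,v$ as functions on $O$, we bound the integrand by

$$(S_+J_+u)(z)\cdot(S_-J_-v)(\Phi_1z)\,J(z)^{1/2}.$$

Apply the Cauchy–Schwarz inequality, and change variables in the second factor. The integral is then at most

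$$\Big(\int_OE[S_+^2J_+^2]\,u^2d\nu\Big)^{1/2}\Big(\int_OE[S_-^2J_-^2]\,v^2d\nu\Big)^{1/2}\le C\|u\|_{L^2}\|v\|_{L^2}.\qquad\square$$

*Proof of Theorem 2.1 for (S).*

*Step 1. Smooth fields with compact support.* The derivatives along $G_i$ of $\log|V^{\pm1}|$, $\log|V'^{\pm1}|$ and $\log|\xi-\xi'|$ are bounded by $C|g_i|_{x,r}$. By Lemma 4.2(i), $K^{p'}e^{-CH}$ is split.

Next apply Lemma 4.1 to the matrix-valued functions

$$f_i:=G_i(V^{-1}V')=V^{-1}\big[\Gamma_i(x,\xi')-\Gamma_i(x,\xi)\big]V' .$$

Including the term $i=0$, their Stratonovich integral up to time $t$ is

$$V^{-1}\big(A_t(\xi)^{-1}A_t(\xi')-I\big)V'.$$

Put $\rho(z):=|\xi-\xi'|^\delta$. On $O_0$ we have

$$|f_i(\Phi_sz)|\le CK^3\rho(z)|g_i|_{X_s,r},\qquad K^{-1}\le\rho(\Phi_1z)/\rho(z)\le K .$$

Let $\zeta_+(z):=\zeta(M(z)/\rho(z))$ and $\zeta_-(z):=\zeta(\hat M(z)/\rho(z))$. Then, on $O_0$,

$$M^*(z)\le C\rho(z)K^6(1+H)\zeta_+(z),\qquad\hat M^*(\Phi_1z)\le C\rho(z)K^9(1+H)\zeta_-(\Phi_1z).$$

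The term $i=0$ contributes at most $C\rho(z)K^3H$. Hence, with $\Theta=C(1+H)$, the least $\zeta\ge0$ for which (2.2) holds satisfies $\zeta\le\max(\zeta_+(z),\zeta_-(\Phi_1z))$. By Proposition 2.1, $e^{\zeta^2/4}$ is split.

Neither $K$ nor $\zeta$ depends on $V,V'$. So Lemma 4.2(ii), Proposition 2.2 and (2.7) prove (2.6). We used the coefficients only within distance $2r$ of $X_t$. The estimate therefore holds even if $H$ is defined with balls of radius $2r$.

*Step 2. $C^{k,\delta}$ fields with compact support.* Let $g_i^n$ be mollifications at scale $1/n$, with flows $\phi^n_{s,t}$ and regularity radii $q_n$. In this step and the next, constants other than those of (2.6) may depend on the fields.

The functions $\ell_1$ of the mollified equations are uniformly bounded. Their flows are the identity outside a fixed ball, and $q_n=1$ outside a larger one. Apply (2.6) with $r=1$ and with $u=v$ the indicator of a large ball, and then use (2.4). This shows that

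$$L_n:=\sup_{0\le t\le1}[\![\phi^n_{0,t}]\!]_{\mathbf R^d}\le C\sup_xq_n(x)^{-2}$$

has moments of every order, bounded uniformly in $n$.

Let $X$ be any weak solution of (S). Such solutions exist because the Itô coefficients are bounded and continuous. Compare $X$ on $[s,s+\tau]$, $\tau\le1$, with $X^n_t:=\phi^n_{s,t}(X_s)$. Both stay within $C\tau^{1/2}$ of $X_s$ in $L^2$. The Itô drift is $\delta$-Hölder, and the mollified equations have uniformly convergent Itô coefficients. So the two drifts differ by at most $C\tau^{\delta/2}+o(1)$ in $L^2$. The noise coefficients are Lipschitz, and Gronwall's lemma gives

$$\limsup_{n\to\infty}\|X_{s+\tau}-\phi^n_{s,s+\tau}(X_s)\|_{L^2}\le C\tau^{1+\delta/2}.$$

We now telescope along the flow, a familiar device in uniqueness proofs (cf. [Sh]). For $t\le1$ and $t_l=lt/N$,

$$X_t-\phi^n_{0,t}(X_0)=\sum_{l<N}\Big[\phi^n_{t_{l+1},t}(X_{t_{l+1}})-\phi^n_{t_{l+1},t}\big(\phi^n_{t_l,t_{l+1}}(X_{t_l})\big)\Big].$$

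The Lipschitz constants of the outer maps are bounded in $L^2$. Thus

$$\limsup_{n\to\infty}E|X_t-\phi^n_{0,t}(X_0)|\le CN^{-\delta/2}$$

for every $N$. This proves pathwise uniqueness. It also shows that $\phi^n_{0,t}(x)$ is Cauchy in $L^1$, a property that depends only on the law of $W$.

For each $x$, the paths $\phi^n_{0,\cdot}(x)$ are tight by Kolmogorov's criterion. With the bounds on $L_n$, the Arzelà–Ascoli theorem and interpolation, the maps $\phi^n-\mathrm{id}$ are tight in $C([0,1];C^k)$. They converge pointwise in probability, and therefore in probability in this space. The limit $\phi$ solves (S). Each $\phi_{0,t}$ has an invertible derivative everywhere and is the identity outside a ball. Being a proper local diffeomorphism of $\mathbf R^d$, it is a diffeomorphism.

Composition and inversion are continuous in the group of $C^k$ diffeomorphisms. So the convergence extends to compact time intervals in $\mathbf R$, and the limit is a crude cocycle. We perfect it as in Section 2.

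Along an almost surely convergent subsequence, $q(x)^{-1}\le\liminf_nq_n(x)^{-1}$. The integrals $H$ of the mollified equations, taken with radius $2r$, have upper limit at most $H_{0,r}(x)$. Fatou's lemma gives (2.6) for continuous $v$. For fixed $u\in L^2$, the left side of (2.6) is the integral of $v$ against a measure, which must then have an $L^2$ density. Hence (2.6) holds for all Borel $v\ge0$.

*Step 3. General fields.* Step 2 applies to each truncated equation. The mollifications of two truncations with $R<R'$ eventually agree on any compact subset of $B(0,R)$, so the limit flows are consistent. This proves (i). Assertions (ii) and (iv) follow as in the last two paragraphs of the proof for (I).

For (v), let $g_i\in C_b^{k,\delta}$. The truncated equations have $\ell_1$ bounded, and Itô coefficients of linear growth, uniformly in $R$. Let $q_R$ be their regularity radii, let $B$ be a ball, and put $v(x):=(1+|x|)^{-d}$. By (2.6) and the usual one-point moment bounds,

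$$E\int_Bq_R^{-d-1}dx\le\Big(E\int_Bq_R^{-2d-2}\,v(\phi^R(1,x))\,dx\Big)^{1/2}\Big(E\int_B\frac{dx}{v(\phi^R(1,x))}\Big)^{1/2}\le C_B .$$

By (2.4), $E\sup_{0\le t\le1,\,x\in B}|D\phi^R(t,x)|$ is bounded in $R$ for every ball $B$. Adding the moment bound for one trajectory, we see that $E\sup_{0\le t\le1,\,x\in B}|\phi^R(t,x)|$ is bounded as well. Thus the probability that some trajectory from $B$ leaves $B(0,R)$ by time $1$ is at most $C_B/R$.

For smooth fields, $t\mapsto\phi(-t,\cdot)$ is the Stratonovich flow of $(-g_0,g_1,\dots,g_m)$ driven by $t\mapsto W(-t)$. Step 2 carries this over to the truncated equations, so the same bound holds backward in time. Almost surely, then, every trajectory starting at a rational time is global in both directions. Every local trajectory is defined at some rational time, so all trajectories are global. This event is invariant, and (v) follows. □
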